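\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}

\title[Toda lattices and elementary modifications]
{Finite-difference Toda lattices \\ and elementary modifications of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Put $V=\CC^{r+1}$. Write $X$ for the variety of complete flags in $V$, and
$U_m$ for the space of degree $m$ forms in two variables $x,y$. A map
$\CC P^1\to X$ of degree $d=(d_1,\dots,d_r)$ is recorded by its Pl\"ucker
coordinates. They form a point of
\[ \Pi_d=\prod_{i=1}^r \PP(\wedge^iV\otimes U_{d_i}), \]
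where $\PP$ stands for the space of lines. The closure $QM_d\subset\Pi_d$ of
the set of these points is the space of {\em quasimaps}. It carries the
tautological line bundles $P_1,\dots,P_r$ of the $r$ factors.

The group $\Gamma=\CC^*\times SL_{r+1}(\CC)$ acts on all these objects. The
first factor acts on the forms $x$ and $y$ with weights $1$ and $q$, and the
second acts on $V$ with weights $\La_0,\dots,\La_r$. Below, bundles, maps and
$K$-groups are $\Gamma$-equivariant, and $\chi(M;F)$ is the character of
$\sum(-1)^kH^k(M,F)$.

Choose equivariant projective desingularizations $\widetilde{QM}_d\to QM_d$; we
allow $\widetilde{QM}_d$ to have rational singularities. For $z\in\ZZ^r$ put
$P^z=P_1^{z_1}\cdots P_r^{z_r}$ and
\[ \chi_d(z)=\chi(\widetilde{QM}_d;P^z),\qquad
   \calg(Q,z)=\sum_{d\geq 0}Q^d\chi_d(z). \]
The Riemann--Roch formula extends this definition to complex $z$. Let $G(Q,Q')$
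be the series $\calg$ written in the variables $Q_i$ and $Q'_i=Q_iq^{z_i}$.

Set $Q_i=e^{t_{i-1}-t_i}$, and let $q^{\p/\p t_i}$ be the shift of $t_i$ by
$\ln q$. The {\em finite-difference Toda operator} is
\[ \hat H_{Q,q}=q^{\p/\p t_0}+\sum_{i=1}^r q^{\p/\p t_i}\circ(1-Q_i). \]
Our purpose is to give a short proof of the main theorem of \cite{GL}.

\medskip

{\bf Theorem 1} (Givental--Lee). {\em The series $G$ satisfies the two
equations}
\[ \hat H_{Q',q}\,G=(\La_0+\dots+\La_r)\,G,\qquad
   \hat H_{Q,q^{-1}}\,G=(\La_0+\dots+\La_r)\,G . \]

\medskip

{\bf Remarks.} (1) The eigenvalue is the character of $V$. (In Sections 2--4 of
\cite{GL} the weights of $V$ are called $\La_j^{-1}$.) Our proof consists in
writing $V$ as a telescoping sum. On the hyperquot scheme, which desingularizes
$QM_d$, evaluation at a point $a\in\CC P^1$ gives a chain of vector bundles
$0=F_0\to F_1\to\dots\to F_{r+1}=V$. The summands in
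\[ V=\sum_{i=0}^r\,(F_{i+1}-F_i) \]
turn out to be the summands of the Toda operator. The shift comes from
$\det F_{i+1}/\det F_i$. The term $-Q_i$ comes from the locus where
$F_i\to F_{i+1}$ has a kernel, because there one can lower $d_i$ by one. The
two equations correspond to $a=0$ and $a=\infty$.

(2) The proof in \cite{GL} factors $G$ by localization on spaces of stable
maps, computes the canonical class of the hyperquot scheme, and ends with an
induction based on counting poles in $q$. Braverman and Finkelberg gave two more
proofs. In \cite{BF1} they make the quantum group act on the localized
$K$-theory of based hyperquot schemes, identify the Whittaker vectors and the
Shapovalov form, and apply the construction of Toda eigenfunctions from
\cite{Et,Se}. In \cite{BF2} they treat all simply laced groups, by proving that
quasimap spaces have rational singularities and using the fermionic formula of
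\cite{FFJMM}. Other approaches go through Macdonald operators and $T^*X$
\cite{KZ}, or through the $K$-theory of semi-infinite flag manifolds \cite{qT}.
The argument below is confined to $SL_{r+1}$ and uses none of these tools. It
consists of two Koszul complexes and a dimension count.

(3) The ingredients are not new. The closest earlier work is \cite{BF1}. Our
spaces $Z_{d,i}$ are the correspondences of \cite{FK,BF1} with the point of
modification held fixed, and Proposition 2(a) is a counterpart of the Whittaker
property of structure sheaves found in \cite{BF1}. Degeneracy loci on hyperquot
schemes were related to hyperquot schemes of lower degree by Ciocan-Fontanine
\cite{CF}, following Bertram \cite{Be}, in order to compute the quantum
cohomology of $X$. Describing such correspondences by projective bundles is a
familiar device; see for instance \cite{MN}. Proposition 2(b) is the
$K$-theoretic form of the Hilbert--Burch complex, obtained by Kempf's method
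(see \cite{We}). Finally, at $q=1$ the Toda relations in the quantum $K$-ring are
derived in \cite{BHIKY} by rewriting the classical decomposition of $V$ term by
term, with a semi-infinite Chevalley formula as the input. What I have not seen
elsewhere is the observation that the telescoping sum on the hyperquot scheme
already is the difference equation.

(4) Section 1 recalls the hyperquot schemes, Section 2 contains the two Koszul
computations, and Section 3 proves Theorem 1. Section 4 is not needed for that
proof. It extends the argument to the higher Toda Hamiltonians and recalls the
passage to the $J$-function.

\section{Desingularizations and hyperquot schemes}

{\bf 1.1.} We are free to choose a convenient desingularization.

\medskip

{\bf Proposition 1.} {\em The character $\chi_d(z)$ is the same for all choices
of $\widetilde{QM}_d$.}

\medskip

{\em Proof.} Given two choices $M_1,M_2$, take the closure of the graph of the
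birational map between them, and let $M$ be its equivariant resolution
\cite[Chapter 3]{Ko}. The projections $g_j:M\to M_j$ are resolutions of
varieties with rational singularities, so $Rg_{j*}\calo_M=\calo_{M_j}$
\cite[Theorem 5.10]{KM}. The projection formula gives
$\chi(M_1;P^z)=\chi(M;P^z)=\chi(M_2;P^z)$. \qed

\medskip

{\bf 1.2.} A {\em flag of degree $d$} over a scheme $S$ is a chain
\[ 0=E^0\to E^1\to\dots\to E^r\to E^{r+1}=V\otimes\calo \]
of vector bundles on $\CC P^1\times S$ such that, on each curve
$\CC P^1\times\{s\}$, the bundle $E^i$ has rank $i$ and degree $-d_i$, and the
arrows are generically injective. We use the following standard fact
\cite{La,CF}.

\medskip

{\em For $d\geq0$, flags of degree $d$ have a fine moduli space $HQ_d$, the
hyperquot scheme. It is a non-singular irreducible projective variety of
dimension
\[ n_d=\dim X+2(d_1+\dots+d_r), \]
and it contains the space of degree $d$ maps $\CC P^1\to X$ as a dense open
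subset.}

\medskip

If some $d_i$ is negative, there are no such flags. We then put
$HQ_d=\emptyset$ and $\chi_d=0$.

Let $\E^\bullet$ be the universal flag. We can write
$\det\E^i=\calo(-d_i)\boxtimes P_i$ with a line bundle $P_i$ on $HQ_d$, and the
map $\det\E^i\to\wedge^iV\otimes\calo$ makes $P_i$ a subbundle of
$\wedge^iV\otimes U_{d_i}$. These subbundles define a birational morphism
$HQ_d\to QM_d$, and they are the pull-backs of the bundles $P_i$ of the
Introduction. Hence $\chi_d(z)=\chi(HQ_d;P^z)$. We put $P_0=P_{r+1}=1$ and
$d_0=d_{r+1}=0$.

Let $a$ be one of the fixed points $0=(1:0)$ and $\infty=(0:1)$ of $\CC P^1$.
Restricting $\E^\bullet$ to $\{a\}\times HQ_d$, we get bundles $F_i$ of rank $i$
and maps $f_i:F_i\to F_{i+1}$. The fiber of $\calo(1)$ is spanned by $x$ at $0$
and by $y$ at $\infty$. Therefore
\begin{equation}\label{det}
\det F_i=\begin{cases} P_i & \text{if } a=0,\\
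q^{-d_i}P_i & \text{if } a=\infty.\end{cases}
\end{equation}

\section{Degeneracy loci and Koszul complexes}

Let $M$ be a non-singular projective $\Gamma$-variety of dimension $n$. Let
$f:A\to B$ be a map of vector bundles of ranks $k$ and $k+1$ on $M$, and put
$L=\det B\otimes(\det A)^{-1}$. We attach to $f$ two schemes over $M$:
\begin{itemize}
\item $\rho:Z^+(f)\to M$ parameterizes hyperplanes $H\subset B$ containing the
image of $f$. It is the zero scheme of $A\to B/H$ in $\PP(B^*)$.
\item $\pi:Z^-(f)\to M$ parameterizes lines $\ell\subset A$ in the kernel of
$f$. It is the zero scheme of $\ell\to B$ in $\PP(A)$.
\end{itemize}
We write $\rho_*1$ and $\pi_*1$ for the $K$-theoretic push-forwards of their
structure sheaves.

\medskip

{\bf Proposition 2.} {\em {\rm (a)} If $\dim Z^+(f)\leq n$, then $\rho_*1=1$.

{\rm (b)} If $k\geq1$ and $\dim Z^-(f)\leq n-2$, then $B-A=L\,(1-\pi_*1)$.}

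\medskip

{\em Proof.} The scheme $Z^+(f)$ is locally cut out by $k$ equations in a
non-singular variety of dimension $n+k$, and $Z^-(f)$ by $k+1$ equations in one
of dimension $n+k-1$. So the hypothesis says, in each case, that the zero scheme
is empty or has the expected codimension. Its structure sheaf is then resolved by
the Koszul complex.

(a) The terms of the complex are $\wedge^jA\otimes\calo(-j)$, $0\leq j\leq k$.
Only the term with $j=0$ has cohomology along the fibers $\CC P^k$, and it
contributes $1$.

(b) The terms are $\wedge^jB^*\otimes\calo(-j)$, $0\leq j\leq k+1$, and the
fibers are $\CC P^{k-1}$. The push-forward of $\calo(-j)$ is $1$ for $j=0$ and
is $0$ for $0<j<k$. By Serre duality it is $(-1)^{k-1}\det A$ for $j=k$ and
$(-1)^{k-1}A\otimes\det A$ for $j=k+1$. Since $\wedge^kB^*=B\otimes\det B^*$,
we obtain $\pi_*1=1-L^{-1}B+L^{-1}A$. \qed

\section{Elementary modifications and recursion}

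{\bf 3.1.} Fix $a\in\{0,\infty\}$, and let $\one_1,\dots,\one_r$ be the standard
basis of $\ZZ^r$. For $1\leq i\leq r$ denote by $Z_{d,i}$ the scheme $Z^-(f_i)$
over $HQ_d$.

\medskip

{\bf Lemma 1.} {\em The scheme $Z_{d,i}$ is equivariantly isomorphic to the
scheme $Z^+(f_{i-1})$ over $HQ_{d-\one_i}$. The pull-backs of the universal
flags by the two projections
\[ HQ_d\ \stackrel{\pi}{\longleftarrow}\ Z_{d,i}\
   \stackrel{\rho}{\longrightarrow}\ HQ_{d-\one_i} \]
coincide outside $\{a\}\times Z_{d,i}$.}

\medskip

{\em Proof.} We compare points with values in a scheme $S$. Put
$D=\{a\}\times S$, and let $\zeta$ be a local coordinate at $a$.

Given a rank $i$ bundle $E$ on $\CC P^1\times S$ and a line subbundle
$\ell\subset E|_D$, let $E'\supset E$ be the sheaf of sections having at most a
simple pole along $D$, with residue in $\ell$. Conversely, given a bundle $E'$
and a corank one subbundle $H\subset E'|_D$, let $E\subset E'$ be the sheaf of
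sections whose values on $D$ lie in $H$. In suitable local bases both
constructions read
\[ E=\langle e_1,e_2,\dots,e_i\rangle,\qquad
   E'=\langle \zeta^{-1}e_1,e_2,\dots,e_i\rangle , \]
and $\ell$ and $H$ are the kernel and the image of $E|_D\to E'|_D$. We thus get
a bijection $(E,\ell)\leftrightarrow(E',H)$, compatible with base change, and
$\deg E'=\deg E+1$.

The same bases show two more things. A map $E\to E^{i+1}$ extends to $E'$ if and
only if its restriction to $D$ kills $\ell$, and the extension is unique. A map
$E^{i-1}\to E'$ factors through $E$ if and only if its restriction to $D$ lands
in $H$. So replacing $E^i=E$ by $E'$, and keeping the other members of the flag,
identifies the $S$-points of $Z^-(f_i)$ with those of $Z^+(f_{i-1})$. Nothing
changes outside $D$. The construction is canonical and $a$ is fixed, so the
identification is equivariant. \qed

\medskip

Restrict the two flags to the fixed point other than $a$, where they coincide,
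and apply (\ref{det}) at that point. This gives
\begin{equation}\label{PP}
\pi^*P_j=\begin{cases} q^{\delta_{ij}}\rho^*P_j & \text{if } a=0,\\
\rho^*P_j & \text{if } a=\infty.\end{cases}
\end{equation}

\medskip

{\bf 3.2.} Since $n_{d-\one_i}=n_d-2$, a single estimate verifies the hypotheses
of Proposition 2 for both $\pi$ and $\rho$.

\medskip

{\bf Lemma 2.} {\em For all $d$ and $i$ we have $\dim Z_{d,i}\leq n_d-2$.}

\medskip

{\em Proof.} We use induction on $i$. Put $d'=d-\one_i$. We may assume
$d'\geq0$, since otherwise $Z_{d,i}$ is empty by Lemma 1. Let
$S_m\subset HQ_{d'}$ be the locus where the kernel of $f_{i-1}$ has dimension
$m$. There the cokernel has dimension $m+1$, so the fibers of $\rho$ are
$\CC P^m$. We must show that $\dim S_m+m\leq n_{d'}$ whenever $S_m$ is non-empty.

This is clear for $m=0$, which is the only case if $i=1$. For $m\geq1$, the
fibers of $\pi:Z_{d',i-1}\to HQ_{d'}$ over $S_m$ are $\CC P^{m-1}$. The induction
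hypothesis then gives $\dim S_m+m-1\leq n_{d'}-2$. \qed

\medskip

{\bf 3.3. Proof of Theorem 1.} Put $L_i=\det F_{i+1}\otimes(\det F_i)^{-1}$, and
let $O_i\in K_\Gamma(HQ_d)$ be the class $\pi_*1$ of $Z_{d,i}$. We have
$F_1=L_0$, and $F_{i+1}-F_i=L_i(1-O_i)$ for $1\leq i\leq r$ by Proposition 2(b).
The sum of these equalities is
\begin{equation}\label{tel}
V=L_0+\sum_{i=1}^rL_i\,(1-O_i).
\end{equation}

Define $\e_0,\dots,\e_r\in\ZZ^r$ by $\e_i=\one_{i+1}-\one_i$, where
$\one_0=\one_{r+1}=0$. By (\ref{det}), the bundle $L_i$ is $P^{\e_i}$ for $a=0$
and $q^{d_i-d_{i+1}}P^{\e_i}$ for $a=\infty$. For $w\in\ZZ^r$, the projection
formula, (\ref{PP}) and Proposition 2(a) give
\begin{equation}\label{push}
\chi(HQ_d;P^wO_i)=\chi(Z_{d,i};\pi^*P^w)=
\begin{cases} q^{w_i}\chi_{d-\one_i}(w) & \text{if } a=0,\\
\chi_{d-\one_i}(w) & \text{if } a=\infty.\end{cases}
\end{equation}
Multiply (\ref{tel}) by $P^z$ and take Euler characteristics. With
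$W=\La_0+\dots+\La_r$, the results for $a=0$ and $a=\infty$ are
\begin{align}
W\chi_d(z)&=\sum_{i=0}^r\chi_d(z+\e_i)
 -\sum_{i=1}^rq^{z_i-1}\chi_{d-\one_i}(z+\e_i), \label{rec0}\\
W\chi_d(z)&=\sum_{i=0}^rq^{d_i-d_{i+1}}\chi_d(z+\e_i)
 -\sum_{i=1}^rq^{d_i-d_{i+1}}\chi_{d-\one_i}(z+\e_i). \label{rec1}
\end{align}

These are the coefficients of $Q^d$ in the two equations of Theorem 1. Indeed,
write $Q'_i=e^{t'_{i-1}-t'_i}$ and recall that $z=(\ln Q'-\ln Q)/\ln q$. The
operators in question change the coefficients of a series $\sum Q^dc_d(z)$ into
\[ \begin{array}{rlcrl}
q^{\p/\p t'_i}: & c_d(z+\e_i), &\quad& Q'_i: & q^{z_i}c_{d-\one_i}(z),\\[1mm]
q^{-\p/\p t_i}: & q^{d_i-d_{i+1}}c_d(z+\e_i), &\quad& Q_i: & c_{d-\one_i}(z).
\end{array} \]

This proves the theorem for integer $z$. The Riemann--Roch formula expresses
$\chi_d(z)$ as a power series in $\ln q$ and $\ln\La_j$ whose coefficients are
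polynomials in $z$, and $q^{z_i}$ is a series of the same kind. So (\ref{rec0})
and (\ref{rec1}) hold for complex $z$ as well. \qed

\medskip

{\bf 3.4. Example: $r=1$.} Here $HQ_d=\PP(V\otimes U_d)$, and $Z_{d,1}$ is the
linear subspace of forms vanishing at $a$. We have
\[ g_d(s):=\sum_{n\geq0}\chi_d(-n)s^n
   =\prod_{m=0}^d\frac{1}{1-Wq^{-m}s+q^{-2m}s^2}. \]
For $d>0$ and $z\leq0$, the relation (\ref{rec0}) says that removing the factor
with $m=0$ leaves $g_{d-1}(s/q)$. The relation (\ref{rec1}) says that removing
the factor with $m=d$ leaves $g_{d-1}(s)$.

\section{Conservation laws and the $J$-function}

{\bf 4.1.} Put $T_i=q^{\p/\p t_i}$, and define operators depending on a
parameter $u$ by $\hat D_0=1$, $\hat D_1=1+uT_0$ and
\[ \hat D_{i+1}=(1+uT_i)\hat D_i-uT_iQ_i\hat D_{i-1},\qquad 1\leq i\leq r. \]
The coefficients of $\hat D_{r+1}=1+u\hat H+\dots$ are the Hamiltonians of the
finite-difference Toda lattice (compare \cite[Section 2.3 and Appendix A]{AHMOX}).
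In \cite{GL} the higher equations are deduced from Theorem 1 and the
commutativity of the Hamiltonians. They can also be obtained by taking exterior
powers in the argument above.

\medskip

{\bf Theorem 2.} {\em The equation $\hat D_{r+1}G=\prod_j(1+u\La_j)\,G$ holds
both in the variables $(Q',q)$ and in the variables $(Q,q^{-1})$.}

\medskip

{\em Proof.} Write $\lambda(A)=\sum u^j\wedge^jA$. We claim that, under the
respective hypotheses of Proposition 2,
\begin{equation}\label{lam}
\rho_*\lambda(H)=\lambda(A),\qquad
\lambda(B)=(1+uL)\,\lambda(A)-uL\,\pi_*\lambda(A/\ell).
\end{equation}
Let $\alpha_1,\dots,\alpha_k$ and $\beta_0,\dots,\beta_k$ be the $K$-theoretic
Chern roots of $A$ and $B$. The Koszul resolutions and the usual formula for the
push-forward from a projective bundle give
\begin{align*}
\rho_*\lambda(H)&=\sum_s\prod_j(1-\alpha_j/\beta_s)
 \prod_{t\neq s}\frac{1+u\beta_t}{1-\beta_t/\beta_s},\\
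\pi_*\lambda(A/\ell)&=\sum_s\prod_j(1-\alpha_s/\beta_j)
 \prod_{t\neq s}\frac{1+u\alpha_t}{1-\alpha_s/\alpha_t}.
\end{align*}
The right-hand sides are universal Laurent polynomials, so we may treat the roots
as independent variables. In the first identity (\ref{lam}), both sides have
degree at most $k$ in $u$, and they agree at the $k+1$ points $u=-1/\beta_s$. In
the second, both sides have degree $k+1$, constant term $1$ and leading
coefficient $\det B$, and both equal $\prod_j(1-\beta_j/\alpha_s)$ at the $k$
points $u=-1/\alpha_s$. This proves (\ref{lam}).

Now put $G_i=\sum_dQ^d\chi(HQ_d;P^z\lambda(F_i))$. The proof of Lemma 1
identifies $\pi^*F_i/\ell$ with $H$ on $Z_{d,i}$. Apply the second identity
(\ref{lam}) to $f_i$ on $HQ_d$ and the first to $f_{i-1}$ on $HQ_{d-\one_i}$, and
compute as in (\ref{push}). The result is
\[ G_{i+1}=(1+uT_i)G_i-uT_iQ_iG_{i-1}, \]
with the operators taken in the variables $(Q',q)$ if $a=0$ and $(Q,q^{-1})$ if
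$a=\infty$. Since $G_0=G$ and $G_1=(1+uT_0)G$, we get $G_i=\hat D_iG$ for all
$i$. Finally, $G_{r+1}=\lambda(V)\,G$. \qed

\medskip

{\bf 4.2.} Theorem 1 is often quoted as a statement about the $K$-theoretic
$J$-function $\sum J_d(q)Q^d$ of $X$, where $J_0=1$. The translation is that of
\cite{GL}, and we only recall it. Let $p_i$ be the bundle $P_i$ on $HQ_0=X$.
Localization on the space of stable maps to $\CC P^1\times X$ gives
\cite[Section 2.2]{GL}
\[ \chi_d(z)=\sum_{d^++d^-=d}q^{z\cdot d^+}
   \chi\bigl(X;p^zJ_{d^+}(q)J_{d^-}(q^{-1})\bigr). \]
The relation (\ref{rec0}) says that this sum vanishes when $J_{d^+}(q)$ is
replaced by $C_{d^+}$, where
\[ C_d=(p_1q^{d_1}-W)J_d+
   \sum_{i=1}^rp_{i+1}p_i^{-1}q^{d_{i+1}-d_i}(J_d-J_{d-\one_i}). \]
Suppose that $C_{d^+}=0$ for all $d^+<d$. Then $\chi(X;p^zC_d)=0$ for all $z$.
The classes $p^z$ span $K_\Gamma(X)$ and the pairing is non-degenerate, so
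$C_d=0$. Thus all $C_d$ vanish, which is the Toda equation for
$p^{\ln Q/\ln q}\sum J_dQ^d$.

\end{document}
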